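\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathfrak D}
\newcommand{\BB}{\mathfrak B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Divergent on average geodesics]{Hausdorff dimension of divergent on average geodesics in variable curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37D40; Secondary 37C45, 53C22.}
\keywords{geodesic flow, divergence on average, Hausdorff dimension}

\begin{abstract}
We study geodesics that diverge on average in a finite volume manifold whose curvature is negatively pinched and has bounded derivative. We prove that their directions have codimension at least $1/2$ in the round unit sphere at every point, whatever the pinching constants are. For surfaces the dimension is exactly $1/2$, so it does not depend on the metric.
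\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, connected, noncompact Riemannian manifold of finite volume and dimension $n\ge 2$. For $v\in T^1M$ let $\gamma_v$ be the geodesic with initial velocity $v$. We call $v$ \emph{divergent on average} if every compact $Q\subset M$ satisfies
\[
\lim_{T\to\infty}\frac1T\,\big|\{t\in[0,T]:\gamma_v(t)\in Q\}\big|=0 .
\]
We write $\D(M)$ for the set of these vectors and put $\D_p(M)=\D(M)\cap T^1_pM$. By the ergodic theorem, $\D(M)$ has zero Liouville measure. This paper answers the question whether its dimension is also less than full when the curvature is negative and variable. The Hausdorff dimension $\dim_H$ and the packing dimension $\dim_P$ are taken with respect to the Sasaki metric on $T^1M$ and the round metric on $T^1_pM$.

For homogeneous flows, a dimension drop for divergent trajectories was conjectured by Cheung \cite{Ch}. It was proved by Guan and Shi \cite{GS}, who also cover trajectories that diverge on average. This settles the question for locally symmetric $M$. Sharper information is available in the following situations.
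\begin{enumerate}
\item In constant negative curvature the codimension is $(n-1)/2$, see Kadyrov and Pohl \cite{KP}. They also give bounds for the other locally symmetric spaces of rank one. For the modular surface the value $1/2$ has its origin in Good's theorem \cite{Go} on continued fractions.
\item For the Teichm\"uller flow, the divergent on average directions of each translation surface have dimension $1/2$ \cite{A+,AM}.
\item In variable curvature, Riquelme and Velozo \cite{RV1,RV2} found the dimension of the corresponding set of points at infinity in the Gromov--Bourdon metric. In finite volume it is the largest critical exponent of a parabolic subgroup.
\end{enumerate}
The result in (3) does not answer our question, because the Gromov--Bourdon metric is only H\"older equivalent to the round one. In fact there is no dimension drop in that metric in general: Dal'Bo, Peign\'e, Picaud and Sambusetti \cite{DPPS2} constructed lattices having a parabolic subgroup of full critical exponent.

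Our main result shows that the round metric behaves differently.

\begin{theorem}\label{t-main}
Suppose that the sectional curvature $K$ of $M$ lies between two negative constants and that the covariant derivative $\nabla R$ of the curvature tensor is bounded. Let $-b^2$ and $-a^2$, where $0<a\le b$, be the lower and upper limits of $K$ at infinity, and put
\begin{equation}\label{e-kappa}
\kappa=\frac12\Big(1+(n-2)\frac ab\Big).
\end{equation}
Then for every $p\in M$ we have
\[
\kappa\le\dim_H\D_p(M)\le\dim_P\D_p(M)\le n-1-\kappa .
\]
Moreover,
\[
n+\kappa\le\dim_H\D(M)\le\dim_P\D(M)\le 2n-1-\kappa .
\]
In particular, both sets have codimension at least $1/2$.
\end{theorem}

The two bounds agree when $n=2$ or $a=b$.

\begin{corollary}\label{c-main}
Let $M$ be as in Theorem \ref{t-main}. If $M$ is a surface, or if $K$ has a limit at infinity, then $\D_p(M)$ has Hausdorff and packing dimension $(n-1)/2$ for every $p$.
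\end{corollary}

When $n\ge3$ and $a<b$ we do not determine the exact value.

Theorem \ref{t-main} will be deduced from a statement in which negative curvature is needed only in the cusps for the upper bound. Suppose that $K\le0$, and write $M=\Gamma\backslash X$ with $X$ simply connected. We say that $M$ has \emph{$(a,b)$-pinched cusps} if there is a $\Gamma$-invariant family $\BB$ of pairwise disjoint closed horoballs in $X$, finite modulo $\Gamma$, such that:
\begin{itemize}
\item $\Gamma$ acts cocompactly on the complement of their interiors, and the stabilizer $\Gamma_B$ of each $B\in\BB$ acts cocompactly on $\partial B$;
\item on these horoballs $-b^2\le K\le -a^2<0$ and $\nabla R$ is bounded.
\end{itemize}

\begin{theorem}\label{t-general}
Let $M$ be nonpositively curved with $(a,b)$-pinched cusps, and let $\kappa$ be given by \eqref{e-kappa}.
\begin{enumerate}
\item We have $\dim_P\D(M)\le 2n-1-\kappa$, and $\dim_P\D_p(M)\le n-1-\kappa$ for all $p\in M$.
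\item If $K<0$ everywhere, then $\dim_H\D_p(M)\ge\kappa$ for all $p\in M$.
\end{enumerate}
\end{theorem}

The upper bound comes from a height function with a contraction property, a tool introduced by Eskin, Margulis and Mozes \cite{EMM}. We pass from contraction to dimension by summing over the possible sets of return times, as in \cite{KKLM} and \cite{GS}.

Variable curvature causes two difficulties. First, the rate of expansion may oscillate between $a$ and $b$ along a cusp, so an exponential function of the depth loses a factor depending on the pinching. We use instead the square root of the Jacobian of the exponential map along a ray into the cusp, and we weight the contraction inequality by a power of the Jacobian. Second, we have no distortion estimate for the individual singular values of the derivative of the flow. We therefore control distortion only for the determinant, and bound the norm by a power of it. This is where $\kappa$ appears.

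The estimates on Jacobi fields are in \S\ref{s-jacobi}, and the height function is studied in \S\ref{s-height} and \S\ref{s-chain}. The two parts of Theorem \ref{t-general} are proved in \S\ref{s-upper} and \S\ref{s-lower}.

\section{Proof of Theorem \ref{t-main}}

Here we derive Theorem \ref{t-main} from Theorem \ref{t-general}.

\begin{proof}[Proof of Theorem \ref{t-main}]
A finite volume manifold of pinched negative curvature is the union of a compact set and finitely many disjoint cusps. Each cusp is the quotient of a horoball by its stabilizer, which acts cocompactly on the boundary horosphere, see \cite{Eb,BGS}.

Take $0<a'<a$ and $b'>b$. After shrinking the horoballs we see that $M$ has $(a',b')$-pinched cusps. We apply Theorem \ref{t-general} and let $a'\to a$ and $b'\to b$. This gives every assertion except the lower bound for $\dim_H\D(M)$.

Locally $T^1M$ is bi-Lipschitz to the product of an open subset of $\mathbb R^n$ and a sphere. Every fiber of $\D(M)$ has Hausdorff dimension at least $\kappa$. So Marstrand's slicing inequality \cite[Chapter 7]{Fa} gives $\dim_H\D(M)\ge n+\kappa$.
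\end{proof}

\section{Preliminary on Jacobi fields}\label{s-jacobi}

From now on $M$, $X$, $\Gamma$ and $\BB$ are as in Theorem \ref{t-general}. The distance on $X$ is denoted by $d$. Unless we say otherwise, the positive constants $c,C$ and those implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $M$, $\BB$, $a$ and $b$.

There is $b_0>0$ with $-b_0^2\le K\le0$ on $X$. Hence balls of a fixed radius have volume bounded above and below, and balls of radius $t\ge1$ have volume at most $e^{Ct}$. Each $B\in\BB$ is convex, so it is a $\mathrm{CAT}(-a^2)$ space.

For $v\in T^1X$ let $\cR(t)$ be the matrix of $R(\cdot,\dot\gamma_v)\dot\gamma_v$ in a parallel orthonormal frame normal to $\gamma_v$. Let $A=A_v$ solve
\[
A''+\cR A=0,\qquad A(0)=0,\quad A'(0)=I,
\]
and put $J(v,t)=\det A_v(t)$. In polar coordinates about any point the volume element is $J(v,t)\dd t\dd v$, where $\dd v$ is the round measure. The symmetric matrix $U=A'A^{-1}$ satisfies
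\[
U'+U^2+\cR=0,\qquad 0\le U\le b_0\coth(b_0t),\qquad (\log J)'=\tr U .
\]
The function $\log\|A\|$ is nondecreasing and grows at rate at most $\|U\|$. Also $J(v,t)\ge t^{n-1}$. We use the standard comparison theorems for Riccati equations \cite{EH} without further mention.

Let $x,y$ lie in the same $B\in\BB$, say $x=\gamma_v(0)$ and $y=\gamma_v(\ell)$ with $\ell\ge0$. We define
\[
\Theta(x,y)=\max\{1,J(v,\ell)\}.
\]
By comparison,
\begin{equation}\label{e-growth}
e^{(n-1)a\ell}\ll\Theta(x,y)\ll e^{(n-1)b\ell}.
\end{equation}
The next lemma is a form of the usual bounded distortion of the unstable Jacobian, compare \cite[Chapter 7]{PPS}. It is the only place where the bound on $\nabla R$ is used.

\begin{lemma}\label{l-lip}
For $B\in\BB$ the function $\log\Theta$ is symmetric and $C$-Lipschitz on $B\times B$.
\end{lemma}

\begin{proof}
Let $\tilde A$ solve the Jacobi equation with $\tilde A(\ell)=0$ and $\tilde A'(\ell)=-I$, and put $\tilde U=-\tilde A'\tilde A^{-1}$. The Wronskian $\tilde A^TA'-\tilde A'^TA$ is constant. Evaluating it at $\ell$, at $0$ and at $t\in(0,\ell)$ gives
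\begin{equation}\label{e-wr}
A(\ell)=\tilde A(0)^T=\tilde A(t)^T\big(U(t)+\tilde U(t)\big)A(t).
\end{equation}
The first equality proves the symmetry.

Since $B$ is convex, it remains to bound the gradient of $\log J$ in $y$ at points $y\in B$ where $J\ge1$. At such points $\ell\ge c$, so the radial derivative $\tr U(\ell)$ is bounded.

For an angular derivative, take a path $v_\sigma$ in $T^1_xX$ with $v_0=v$ whose Jacobi field $Y$ at $\sigma=0$ has $|Y(\ell)|=1$. Then $|Y(t)|\le\sinh(at)/\sinh(a\ell)$ and $|Y'(t)|\le b\coth(bt)|Y(t)|$. Hence
\[
|Y(t)|+|Y'(t)|\ll e^{-a(\ell-t)}\qquad(0\le t\le\ell).
\]
Choose parallel normal frames $E_i$ along $\gamma_{v_\sigma}$ with $|\nabla_\sigma E_i|\le|Y'(0)|$ at $t=\sigma=0$. Since $\nabla_t\nabla_\sigma E_i=R(\dot\gamma_v,Y)E_i$, we get $|\nabla_\sigma E_i|\ll e^{-a(\ell-t)}$. The bounds on $R$ and $\nabla R$ now give $\|\partial_\sigma\cR(t)\|\ll e^{-a(\ell-t)}$.

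Differentiating the Jacobi equation in $\sigma$, we find that the derivative in $t$ of $\tilde A^T\partial_\sigma A'-\tilde A'^T\partial_\sigma A$ is $-\tilde A^T(\partial_\sigma\cR)A$. So $\partial_\sigma A(\ell)=-\int_0^\ell\tilde A^T(\partial_\sigma\cR)A\dd t$, and \eqref{e-wr} yields
\[
\partial_\sigma\log J(v_\sigma,\ell)=-\int_0^\ell\tr\big((U+\tilde U)^{-1}\partial_\sigma\cR\big)\dd t .
\]
This is bounded because $U\ge a$ and $\tilde U\ge a$.
\end{proof}

\begin{lemma}\label{l-product}
Let $v\in T^1X$ and $t\ge1$. Let $I_j=[t_j,t_j']$, $1\le j\le m$, be subintervals of $[0,t]$ with disjoint interiors such that each $\gamma_v(I_j)$ lies in a horoball of $\BB$. Put
\[
\rho=t-\sum_j|I_j|,\qquad W=\prod_j\Theta\big(\gamma_v(t_j),\gamma_v(t_j')\big).
\]
Then
\begin{align*}
|\log J(v,t)-\log W|&\le C(1+m+\rho),\\
\log\|A_v(t)\|&\le\frac1{2\kappa}\log W+C(1+m+\rho).
\end{align*}
\end{lemma}

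\begin{proof}
Intervals of length less than one can be discarded at the cost of $O(m)$. Put $I_j^\circ=[t_j+1,t_j']$. For $r\in I_j^\circ$ we have
\begin{equation}\label{e-ric}
a\tanh(a(r-t_j))\le U(r)\le b\coth(b(r-t_j)).
\end{equation}
The Riccati solution $\hat U$ belonging to spheres centered at $\gamma_v(t_j)$ obeys the same bounds. The difference $Z=U-\hat U$ satisfies $Z'=-UZ-Z\hat U$, so $\|Z(r)\|\ll e^{-c(r-t_j)}$ on $I_j^\circ$. Therefore
\[
\int_{I_j^\circ}\tr U=\int_{I_j^\circ}\tr\hat U+O(1)=\log\Theta\big(\gamma_v(t_j),\gamma_v(t_j')\big)+O(1).
\]

If $\mu_1,\dots,\mu_{n-1}\in[a,b]$ have maximum $\mu$, then
\[
\textstyle\sum_i\mu_i\ge\mu+(n-2)a\ge2\kappa\mu .
\]
By \eqref{e-ric} the eigenvalues of $U(r)$ are within $O(e^{-c(r-t_j)})$ of $[a,b]$. Hence
\[
\int_{I_j^\circ}\|U\|\le\frac1{2\kappa}\int_{I_j^\circ}\tr U+O(1).
\]
The rest of $[1,t]$ has length at most $m+\rho$, and $U$ is bounded there. Since $J(v,1)\asymp1\asymp\|A_v(1)\|$, both estimates follow by summation.
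\end{proof}

In particular, if $x,z\in B$ and $y$ lies on the segment $[x,z]$, then
\begin{equation}\label{e-mult}
\Theta(x,z)\asymp\Theta(x,y)\,\Theta(y,z).
\end{equation}

Let $N(v,t)$ be the set of $w\in T^1X$ with $d(\gamma_w(r),\gamma_v(r))\le1$ for all $r\in[0,t]$. We write $\dist$ for the Sasaki distance. On a fiber it is at most the angle.

\begin{lemma}\label{l-stable}
There is $c_0>0$ with the following property. Let $t,\Lambda\ge1$ and suppose that $\|A_w(t)\|\le\Lambda$ for all $w\in N(v,t)$. Then $N(v,t)$ contains every $w$ with $\dist(v,w)\le c_0/\Lambda$.
\end{lemma}

\begin{proof}
Let $v_\sigma$ be a unit speed path in $T^1X$ starting at $v$. Its Jacobi field $Y$ at a given $\sigma$ satisfies $|Y(0)|,|Y'(0)|\le1$ and has constant tangential part. Write the normal part as $Y_1+Y_2$, where $Y_1(0)=0$ and $Y_2(t)=0$.

The function $|Y_2|$ is convex, so it is at most $1$ on $[0,t]$. Also $|Y_2'(0)|\le b_0\coth b_0$. Thus $|Y_1'(0)|\ll1$, and $|Y_1|\ll\|A_{v_\sigma}(t)\|$ on $[0,t]$.

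So $|Y|\le C\Lambda$ on $[0,t]$ as long as $v_\sigma\in N(v,t)$. With $c_0=1/(2C)$, a path of length $c_0/\Lambda$ moves the geodesic by at most $1/2$ while it stays in $N(v,t)$. By continuity it never leaves this set.
\end{proof}

\begin{lemma}\label{l-shadow}
Let $\rho\ge1$. The implied constants below may depend on $\rho$.
\begin{enumerate}
\item Let $x,y\in X$, $t\ge1$ and $\Lambda>0$. The set of $v\in T^1_xX$ with $d(\gamma_v(t),y)\le\rho$ and $J(v,t)\ge\Lambda$ has measure $\ll1/\Lambda$.
\item Let $x,y\in B\in\BB$. The set of $v\in T^1_xX$ whose ray contains a point of $B$ within distance $\rho$ of $y$ has measure $\ll1/\Theta(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set in (1). The points $\gamma_v(r)$ with $v\in S$ and $t\le r\le t+1$ fill a volume of at least $\Lambda|S|$. They lie in a ball of radius $\rho+1$, which proves (1).

In (2) we may assume that $t=d(x,y)-\rho\ge1$. For $v$ as in the statement, $\gamma_v(t)$ lies in $B$ and is within $3\rho$ of $y$. So $J(v,t)\asymp\Theta(x,y)$ by Lemma \ref{l-lip}, and (1) applies.
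\end{proof}

\section{Height function}\label{s-height}

In this section we construct the height function and prove its contraction property.

The depth of $x\in X$ is $\dep(x)=d(x,\partial B)$ if $x\in B\in\BB$, and it is zero if $x$ lies in no horoball of $\BB$. The depth is $1$-Lipschitz and descends to a proper function on $M$.

For $x\in B$ let $h\mapsto x[h]$ be the unit speed geodesic with $x[0]=x$ that tends to the center of $B$. Thus $\dep(x[h])=\dep(x)+h$ for $h\ge-\dep(x)$. We define
\[
u(x)=\Theta\big(x[-\dep(x)],x\big)^{1/2},
\]
and we put $u=1$ outside the horoballs. Then $u\ge1$ and $u$ is $\Gamma$-invariant. By \eqref{e-mult},
\begin{equation}\label{e-vertical}
\Theta(x,x[h])\asymp\frac{u(x[h])^2}{u(x)^2}\qquad(x\in B,\ h\ge0).
\end{equation}

\begin{lemma}\label{l-u}
If $x,y\in B$ have the same depth, then $u(x)\asymp u(y)$. For all $x,y\in X$ we have $|\log u(x)-\log u(y)|\le C(1+d(x,y))$.
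\end{lemma}

\begin{proof}
Let $x,y\in B$ have depth $t$. After moving $y$ by an element of $\Gamma_B$, we may assume that $d(x[-t],y[-t])\le C$. The distance between asymptotic rays does not increase, so $d(x,y)\le C$. The first claim now follows from Lemma \ref{l-lip}.

Together with \eqref{e-vertical} and \eqref{e-growth}, this gives the second claim when $x$ and $y$ lie in one horoball. Otherwise both depths are at most $d(x,y)$, and we use \eqref{e-growth}.
\end{proof}

Let $y,y'\in B$. The triangle formed by $y$, $y'$ and the center of $B$ is $\delta$-thin, where $\delta$ depends only on $a$. So there are $z\in[y,y']$ and $h,h'\ge0$ with
\begin{equation}\label{e-tripod}
d(z,y[h])\le\delta,\qquad d(z,y'[h'])\le\delta .
\end{equation}
From \eqref{e-mult}, \eqref{e-vertical} and Lemmas \ref{l-lip} and \ref{l-u} we obtain
\begin{equation}\label{e-updown}
\Theta(y,y')\asymp\Theta(y,y[h])\,\Theta(y',y'[h'])\asymp\frac{u(z)^4}{u(y)^2\,u(y')^2}.
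\end{equation}
Here the symmetry of $\Theta$ lets us treat the descending part of the segment as an ascent from $y'$. Since $\Theta(y,y[h])\asymp u(z)^2/u(y)^2$, it follows that
\begin{equation}\label{e-ratio}
\frac{u(y')}{u(y)}\asymp\frac{\Theta(y,y[h])}{\Theta(y,y')^{1/2}}.
\end{equation}

\begin{lemma}\label{l-contract}
Let $0<s<1/2$ and $\alpha=(1/2-s)(n-1)a$. If $1\le t\le\dep(y)$, then
\[
\int_{T^1_yX}J(v,t)^s\,u(\gamma_v(t))\dd v\le Cte^{-\alpha t}u(y).
\]
\end{lemma}

\begin{proof}
For every $v\in T^1_yX$ the segment $\gamma_v([0,t])$ lies in the horoball containing $y$, and $J(v,t)=\Theta(y,\gamma_v(t))$. For integers $0\le k\le t+\delta$, let $S_k$ be the set of $v$ for which this segment passes within $\delta+1$ of $y[k]$.

Apply \eqref{e-tripod} to $y'=\gamma_v(t)$. Then $v\in S_k$ for $k=\lfloor h\rfloor$. By \eqref{e-ratio}, Lemma \ref{l-lip} and \eqref{e-growth},
\begin{align*}
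J(v,t)^su(\gamma_v(t))&\ll u(y)\,J(v,t)^{s-1/2}\,\Theta(y,y[h])\\
&\ll u(y)\,e^{-\alpha t}\sum_k\mathbf 1_{S_k}(v)\,\Theta(y,y[k]).
\end{align*}
By Lemma \ref{l-shadow}(2), each of the $O(t)$ summands has bounded integral.
\end{proof}

\section{Applications of the contraction property}\label{s-chain}

We now iterate Lemma \ref{l-contract} along discrete approximations of geodesics. Fix $0<s<1/2$ and a maximal $1$-separated set $\cN\subset X$. Let $\tau\ge10$ be a parameter. The constants in this section do not depend on $\tau$.

A point $y\in\cN$ is \emph{deep} if $\dep(y)\ge2\tau$. A \emph{chain} of length $N\ge1$ is a sequence $\mathbf y=(y_0,\dots,y_N)$ in $\cN$ with $|d(y_j,y_{j+1})-\tau|\le2$ for all $j$. It is \emph{admissible} if $y_j$ fails to be deep for at most $N/\tau$ indices $j<N$. Its weight is
\[
W(\mathbf y)=\prod_{j=0}^{N-1}\omega(y_j,y_{j+1}),\qquad
\omega(y,y')=\begin{cases}\Theta(y,y')&\text{if $y$ is deep,}\\ 1&\text{otherwise.}\end{cases}
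\]
Let $\mathcal C_N(y_0)$ be the set of admissible chains of length $N$ starting at $y_0$.

\begin{prop}\label{p-sum}
For every $L\ge1$ there is $\tau\ge10$ such that
\[
\sum_{N\ge1}L^N\sum_{\mathbf y\in\mathcal C_N(y_0)}W(\mathbf y)^{s-1}<\infty\qquad\text{for all }y_0\in\cN .
\]
\end{prop}

We first estimate a single step.

\begin{lemma}\label{l-step}
Let $y\in\cN$, and let $y'$ run over the points of $\cN$ with $|d(y,y')-\tau|\le2$. Then
\[
\sum_{y'}\omega(y,y')^{s-1}u(y')\le
\begin{cases}C\tau e^{-\alpha\tau}u(y)&\text{if $y$ is deep,}\\ e^{C\tau}u(y)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The open balls of radius $1/2$ about the points $y'$ are disjoint and have volume at least $c$. They lie in the shell $\Omega=\{x:|d(y,x)-\tau|\le3\}$. So there are at most $e^{C\tau}$ points $y'$, and Lemma \ref{l-u} gives the second bound.

If $y$ is deep, then $\Omega$ lies in the horoball containing $y$. By Lemmas \ref{l-lip} and \ref{l-u}, the sum is at most a constant times
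\[
\int_\Omega\Theta(y,x)^{s-1}u(x)\dd x=\int_{\tau-3}^{\tau+3}\int_{T^1_yX}J(v,t)^su(\gamma_v(t))\dd v\dd t .
\]
Now apply Lemma \ref{l-contract}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-sum}]
Let $\theta=C\tau e^{-\alpha\tau}$ be the factor in Lemma \ref{l-step}, and assume that $\theta<1$. There are at most $2^N$ possibilities for the set of indices $j<N$ at which $y_j$ is not deep. Fix one of them, of size $k\le N/\tau$.

We insert the factor $u(y_N)\ge1$ and sum successively over $y_N,\dots,y_1$. The chains with the given set of indices contribute at most
\[
\theta^{N-k}e^{C\tau k}u(y_0)\le\theta^{N/2}e^{CN}u(y_0)
\]
to the inner sum. It suffices to choose $\tau$ so large that $2Le^C\theta^{1/2}<1$.
\end{proof}

We say that $w\in T^1X$ \emph{follows} $\mathbf y$ if $d(\gamma_w(j\tau),y_j)\le2$ for $0\le j\le N$.

\begin{lemma}\label{l-follow}
There is $C_1\ge2$, independent of $\tau$, such that every $w$ following an admissible chain $\mathbf y$ of length $N$ satisfies
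\[
J(w,N\tau)\ge C_1^{-N}W(\mathbf y),\qquad\|A_w(N\tau)\|\le C_1^NW(\mathbf y)^{1/(2\kappa)}.
\]
\end{lemma}

\begin{proof}
If $y_j$ is deep, then $\gamma_w([j\tau,(j+1)\tau])$ lies in the horoball containing $y_j$. By Lemma \ref{l-lip}, the value of $\Theta$ at the endpoints of this segment is comparable to $\Theta(y_j,y_{j+1})$. Apply Lemma \ref{l-product} to these intervals. We have $m\le N$, and admissibility gives $\rho\le N$.
\end{proof}

\section{Upper bound of packing dimension}\label{s-upper}

We keep the notation of \S\ref{s-chain}. The covering $T^1X\to T^1M$ is a local isometry, so we may work in $T^1X$.

\begin{proof}[Proof of Theorem \ref{t-general}(1)]
Let $\mathcal V$ be either $T^1X$ with the Liouville measure or a fiber $T^1_pX$ with the round measure. Fix $0<s<1/2$, and take $\tau$ from Proposition \ref{p-sum} with $L=C_1^{1+\kappa}$.

For each $v\in\mathcal V$ and $j\ge0$ choose $y_j(v)\in\cN$ within distance $1$ of $\gamma_v(j\tau)$. Then $\mathbf y^N(v)=(y_0(v),\dots,y_N(v))$ is a chain. If $y_j(v)$ is not deep, then $\gamma_v$ has depth at most $3\tau+1$ throughout $[j\tau,(j+1)\tau]$. So these indices have density zero when $v$ is divergent on average. Hence the divergent on average vectors of $\mathcal V$ are covered by countably many sets of the form
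\[
E=\{v\in\mathcal V:\ y_0(v)=y_0\text{ and $\mathbf y^N(v)$ is admissible for all }N\ge N_0\}.
\]
We fix such a set and bound the measure of its $r$-neighborhood $E_r$ in $\mathcal V$. In the rest of the proof implied constants may depend on $s$, $\tau$ and $E$.

For $v\in E$ put $\Lambda_N=C_1^NW(\mathbf y^N(v))^{1/(2\kappa)}$ and $\Lambda_0=1$. By \eqref{e-growth} we have $2\Lambda_N\le\Lambda_{N+1}\ll\Lambda_N$. Let $N$ be the largest integer with $\Lambda_N\le c_0/r$, and write $\mathbf y=\mathbf y^N(v)$. If $r$ is small, then $N\ge N_0$ for all $v\in E$, so $\mathbf y$ is admissible. Moreover $\Lambda_N\gg1/r$, and therefore
\begin{equation}\label{e-stop}
W(\mathbf y)^{-s}\ll C_1^{\kappa N}r^{2\kappa s}.
\end{equation}

Every $w\in N(v,N\tau)$ follows $\mathbf y$, so $\|A_w(N\tau)\|\le\Lambda_N$ by Lemma \ref{l-follow}. By Lemma \ref{l-stable}, every vector within distance $r$ of $v$ lies in $N(v,N\tau)$. Thus each vector of $E_r$ follows an admissible chain that starts at $y_0$ and satisfies \eqref{e-stop}.

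The vectors following $\mathbf y$ are based within distance $2$ of $y_0$. By Lemmas \ref{l-follow} and \ref{l-shadow}(1), they form a set of measure $\ll C_1^N/W(\mathbf y)$ in each fiber, and hence also in $\mathcal V$. Using \eqref{e-stop} and Proposition \ref{p-sum}, we get
\[
|E_r|\ll r^{2\kappa s}\sum_{N\ge1}C_1^{(1+\kappa)N}\sum_{\mathbf y\in\mathcal C_N(y_0)}W(\mathbf y)^{s-1}\ll r^{2\kappa s}.
\]
So the upper box dimension of $E$ is at most $\dim\mathcal V-2\kappa s$. Packing dimension is countably stable and does not exceed upper box dimension. Letting $s\to1/2$ completes the proof.
\end{proof}

\section{Lower bound of Hausdorff dimension}\label{s-lower}

In this section $K<0$ everywhere. Then $K$ is bounded away from zero, so $X$ is Gromov hyperbolic. Fix $B\in\BB$ and $o\in\partial B$, and put $\Theta_T=\Theta(o,o[T])$.

Let $y\in\partial B$ and $\ell=d(o,y)$. In \eqref{e-tripod} for the pair $o,y$, both $h$ and $h'$ equal $\dep(z)+O(1)$. So both equal $\ell/2+O(1)$. By \eqref{e-updown} and Lemma \ref{l-u},
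\begin{equation}\label{e-exc}
\Theta(o,y)\asymp\Theta_{\ell/2}^2 .
\end{equation}
Since the depth is $1$-Lipschitz, the point $x_t\in[o,y]$ at distance $t$ from $o$ satisfies
\begin{equation}\label{e-profile}
\min\{t,\ell-t\}-C\le\dep(x_t)\le\min\{t,\ell-t\}.
\end{equation}

The following count is closely related to the comparison in \cite{DPPS1} between the growth of a parabolic group and the area of its horospheres.

\begin{lemma}\label{l-count}
For every $L\ge1$ there is $c_L>0$ with the following property. For each $T\ge2$ there is a finite set $P_T\subset\Gamma_B$ with at least $c_L\Theta_T$ elements such that the points $go$, $g\in P_T$, are $L$-separated and
\[
|d(o,go)-2T|\le C .
\]
The constant $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $v\in T^1_oX$ whose ray meets the unit ball about $o[T]$. Computing the volume of this ball in polar coordinates and using Lemma \ref{l-lip}, we get $|S|\gg1/\Theta_T$.

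Apart from the ray toward the center of $B$, each of these rays leaves $B$ at some time $\ell(v)$. By \eqref{e-profile} we have $\ell(v)\ge2T-2$.

If $\ell(v)\ge2T+2H$, then by \eqref{e-tripod} and convexity the ray contains a point of $B$ within $O(1)$ of $o[T+H]$. By Lemma \ref{l-shadow}(2), \eqref{e-mult} and \eqref{e-growth}, these $v$ have measure
\[
\ll1/\Theta_{T+H}\ll e^{-(n-1)aH}/\Theta_T .
\]
We fix $H$ so large that this is at most $|S|/2$.

For the remaining $v$ we have $\ell(v)=2T+O(1)$, and the exit point lies within $O(1)$ of $go$ for some $g\in\Gamma_B$. By Lemma \ref{l-shadow}(2) and \eqref{e-exc}, each $g$ accounts for a set of measure $\ll\Theta_T^{-2}$. So at least $c\,\Theta_T$ elements $g$ occur. The number of points of $\Gamma o$ in a ball of radius $L$ is bounded in terms of $L$, so we can pass to an $L$-separated subset of the required size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-general}(2)]
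Fix $p\in X$. Since $\Gamma$ is a lattice, it fixes no point at infinity, and there is $f\in\Gamma$ with $fB\ne B$. Put $T_i=T_0+i$, and take the sets $P_{T_i}$ from Lemma \ref{l-count}. The large numbers $L$ and $T_0$ will be chosen below. Until then, constants may depend on $p$ and $f$ but not on $L$ or $T_0$.

Given $\mathbf g=(g_i)\in\prod_{i\ge1}P_{T_i}$, let $\varphi_0$ be the identity and put
\[
\varphi_i=\varphi_{i-1}g_if,\qquad o_i=\varphi_io,\qquad o_i^*=\varphi_{i-1}g_io,\qquad B_i=\varphi_{i-1}B .
\]
Then $o_{i-1},o_i^*\in\partial B_i$ and $B_{i+1}\neq B_i$. Also $d(o_i^*,o_i)=O(1)$ and $d(o_{i-1},o_i)=2T_i+O(1)$.

The segment $[o_i,o_{i-1}]$ stays within $O(1)$ of $B_i$, so it enters $B_{i+1}$ only to bounded depth. By \eqref{e-profile}, the point of $[o_i,o_{i+1}]$ at distance $t\le T_{i+1}$ from $o_i$ has depth at least $t-O(1)$ in $B_{i+1}$. Hence, for large $T_0$, the Gromov product of $o_{i-1}$ and $o_{i+1}$ at $o_i$ is $O(1)$.

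We now use the local-to-global principle for hyperbolic spaces \cite[Chapter 5]{GH}: a broken geodesic with bounded Gromov products at its vertices and sufficiently long edges stays within bounded distance of a geodesic. So we can fix $T_0$ such that the points $o_i$ converge at infinity and the ray from $p$ to their limit passes within $O(1)$ of each of them. Let $v=v(\mathbf g)\in T^1_pX$ be the direction of this ray. There are times $0=t_0<t_1<\cdots$ with
\begin{equation}\label{e-times}
d(\gamma_v(t_i),o_i)=O(1),\qquad t_i-t_{i-1}=2T_i+O(1).
\end{equation}
In particular $v(\mathbf g)$ depends continuously on $\mathbf g$.

By \eqref{e-profile} and convexity, during $[t_{i-1},t_i]$ the ray spends time at most $2D+O(1)$ at depth at most $D$. Since $T_i\to\infty$, the vector $v(\mathbf g)$ is divergent on average.

Put $\Pi_k=\prod_{i=1}^k\Theta_{T_i}$ and let $w\in N(v,t_k)$. For $i\le k$ the segment $\gamma_w([t_{i-1}+C,t_i-C])$ lies in $B_i$, and its endpoints are within $O(1)$ of $o_{i-1}$ and $o_i^*$. So Lemmas \ref{l-lip} and \ref{l-product} together with \eqref{e-exc} give $\|A_w(t_k)\|\le C^k\Pi_k^{1/\kappa}$. By Lemma \ref{l-stable} there is $C_2\ge2$ such that $N(v,t_k)$ contains the ball about $v$ of radius
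\[
r_k=C_2^{-k}\,\Pi_k^{-1/\kappa}.
\]

Suppose that $v(\tilde{\mathbf g})$ lies in this ball. We claim that $\tilde g_i=g_i$ for all $i\le k$. Assume that the two sequences agree before the index $i\le k$. Then $\tilde o_{i-1}=o_{i-1}$, so \eqref{e-times} gives $\tilde t_i=t_i+O(1)$. The two rays are within distance $1$ at time $t_i$, and hence
\[
d(g_io,\tilde g_io)=d(o_i^*,\tilde o_i^*)=O(1).
\]
We fix $L$ larger than this bound. Then $\tilde g_i=g_i$, and the claim follows by induction.

Let $\nu$ be the image under $\mathbf g\mapsto v(\mathbf g)$ of the product of the uniform probability measures on the sets $P_{T_i}$. By the claim, the ball of radius $r_k$ about any $v(\mathbf g)$ has $\nu$-measure at most $c_L^{-k}\Pi_k^{-1}$. By \eqref{e-growth}, as $k\to\infty$ we have $\log\Pi_k\asymp k^2$ and $\log\Pi_{k+1}-\log\Pi_k=O(k)$. So the lower local dimension of $\nu$ at every $v(\mathbf g)$ is at least
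\[
\lim_{k\to\infty}\frac{\log\Pi_k+k\log c_L}{-\log r_{k+1}}=\kappa .
\]
The mass distribution principle \cite[Chapter 4]{Fa} now shows that the vectors $v(\mathbf g)$ form a set of Hausdorff dimension at least $\kappa$.
\end{proof}

\begin{remark}
The upper bound $n-1-\kappa$ tends to $n-3/2$ as $a/b\to0$. This limiting value is attained by the product of a cusped hyperbolic surface and a flat torus of dimension $n-2$, whose cusps are not pinched. Indeed, a vector in the product is divergent on average exactly when its component tangent to the surface is nonzero and points in a divergent on average direction. We do not know whether pinched manifolds of dimension $n\ge3$ can come arbitrarily close to this value.
\end{remark}

\end{document}
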